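# Exact thresholds for vortex and soliton dynamics near particle-hole symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a superfluid can depart from particle-hole symmetry before its vortices and solitons behave like those of a Bose-Einstein condensate. Charge and explicit symmetry breaking enter through a single parameter $\sigma$. We derive an exact inequality between energy and momentum, and obtain from it a sharp nonlinear stability criterion for traveling defects. For small $\sigma$, traveling vortex dipoles are stable above the size $(2/\sigma)\sqrt{\ln(1/\sigma)}$ and unstable below it. A sufficiently large dipole released from rest never annihilates, at any nonzero $\sigma$. We show that snaking takes over the decay of a dark soliton in a sharp transition at a value $0.73<\sigma_s<0.78$, and that the uniform decay channel closes at $\sigma=2/\sqrt3$.

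---

Particle-hole symmetry forbids a first-order time derivative in the equation of motion of a superfluid order parameter. It emerges in the Bardeen-Cooper-Schrieffer (BCS) limit of Fermi gases and for lattice bosons near integer filling [1]. In these systems it is only approximate, and even an exactly symmetric theory admits charged condensates that break it. Predictions made at the symmetric point therefore need a range of validity.

Skulte *et al.* [2] found that at zero Noether charge the Magnus force is absent, vortex dipoles annihilate head-on, and solitons decay without bending. Their simulation of a charged fluid instead resembled Gross-Pitaevskii (GP) dynamics. Van Alphen *et al.* [3] found numerically, in a related theory, a crossover between snaking and a "Josephson" decay whose fastest mode is uniform. The Magnus force in a charged relativistic condensate goes back to Ref. [4]. Equations of motion for vortices with inertia have been derived for small cores and finite times [5–7]. Point-vortex models predict that inertia causes collisions below a critical distance [8,9], and an effective theory with sound predicts that distant pairs survive [10]. The GP snake instability has been studied asymptotically and numerically [11–13].

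We locate the boundaries between these regimes directly from the field equation, with no point-vortex approximation. The stability results are nonlinear and hold for all times. We also reduce the unstable spectrum of a soliton at any charge to a single function, and prove that the crossover to snaking is a sharp transition. All proofs are given in the Supplemental Material.

We consider the effective theory of Ref. [2] without a trap,
$$K_2\partial_t^2\Psi-iK_1\partial_t\Psi=\frac{\nabla^2}{m}\Psi+(\mu-g|\Psi|^2)\Psi ,\tag{1}$$
with $K_2,g>0$. The Lagrange multiplier used there to fix the charge is absorbed in $K_1$. A uniform condensate $\sqrt n\,e^{-i\omega t}$ has $gn=\mu+K_1\omega+K_2\omega^2$ and Noether charge density $q=(K_1+2K_2\omega)n$. We write $\Psi=\sqrt n\,e^{-i\omega t}\psi$, and measure lengths in units of $\sqrt{2/(mgn)}$ and times in units of $\sqrt{2K_2/(gn)}$. This gives
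$$\partial_t^2\psi-i\sigma\partial_t\psi=\nabla^2\psi+2(1-|\psi|^2)\psi,\qquad \sigma=\frac qn\sqrt{\frac{2}{K_2gn}} .\tag{2}$$
By complex conjugation we may take $\sigma\ge0$. The neutral fluid of Ref. [2] has $\sigma=0$, and the GP limit is $\sigma\to\infty$. The speed of sound is $c_s=2/\sqrt{4+\sigma^2}$.

With $\langle f,h\rangle=\mathrm{Re}\int\bar f h$, the conserved energy and momentum are
$$\mathcal E=\|\partial_t\psi\|^2+E(\psi),\qquad \Pi=\sigma P(\psi)-2\langle\partial_t\psi,\partial_x\psi\rangle .\tag{3}$$
Here $E=\int[|\nabla\psi|^2+(1-|\psi|^2)^2]$ is the GP energy. We call the GP momentum $P$ the impulse. Up to core corrections, $P=2\pi\sum_j n_jy_j$ for vortices with windings $n_j$ at heights $y_j$. Conservation of $\Pi$ thus expresses a Magnus force of strength $2\pi\sigma$, as for antiferromagnets in a bias field [14].

In contrast to a GP fluid, the impulse is not conserved, so a dipole can shrink. However, every solution obeys at all times
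$$\boxed{\ \mathcal E^2\ \ge\ E_{\min}(P)^2+(\Pi-\sigma P)^2\ }\tag{4}$$
where $E_{\min}(P)$ is the least GP energy at impulse $P$. For $\sigma=0$ this does not prevent $P$ from decreasing to zero. For $\sigma>0$ the last term can create a barrier.

The bound is saturated by traveling defects. Let $U_c$ be a GP dark soliton or a large Jones-Roberts vortex dipole [15] of speed $c$, with energy $E(c)$ and impulse $P(c)$. Then
$$\psi=U_c\big(\gamma(x-vt),y\big),\qquad \gamma=(1-v^2)^{-1/2},\qquad c=\sigma\gamma v\tag{5}$$
solves Eq. (2). Boosted dipoles and charged kinks of this kind appear in Refs. [16,17]. We prove that their stability is decided by
$$S=E(c)+(\sigma^2+c^2)\,P'(c).\tag{6}$$
For $S<0$ the defect is nonlinearly stable for all times, up to translations and phase shifts. For $S>0$ it has exactly one growing mode, which does not oscillate, and it is nonlinearly unstable. For solitons, these statements refer to perturbations that are independent of $y$. Equation (6) is a slope criterion of the type introduced in Refs. [18,19].

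We first apply these results to vortex dipoles of size $d\gg1$, for which $c\simeq2/d$. As $\sigma\to0$, the sign of $S$ changes at
$$d_c\simeq\frac2\sigma\sqrt{\ln\frac1\sigma}.\tag{7}$$
Larger dipoles are stable and smaller ones are unstable. The neutral fluid is therefore a singular limit: any nonzero charge stabilizes sufficiently large dipoles.

Equation (4) also controls motion that is far from steady. We release a dipole from rest, $\psi=U_c$ and $\partial_t\psi=0$. If $d$ is large and
$$\sigma d\ge4.44\sqrt{\ln d},\tag{8}$$
then the vortex dipole moment $\sum_jn_jy_j$ exceeds $d/4$ at all later times. The pair never annihilates, regardless of the sound or amplitude waves that it emits.

Next, we turn to dark solitons. For these, Eq. (6) shows that a soliton of speed $|v|<c_s$ is stable in a one-dimensional channel if
$$v^2>\frac{4-3\sigma^2}{4+\sigma^2}=4c_s^2-3,\tag{9}$$
and unstable if the inequality is reversed. In particular, the soliton at rest, $\psi=\tanh x$, becomes stable at $\sigma=2/\sqrt3$.

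In two dimensions we perturb this soliton by $[u(x)+iw(x)]e^{\lambda t}\cos ky$. The real part $u$ displaces the soliton, while $w$ drives a Josephson current through it. Let $\Gamma(\kappa)$ be the snaking rate of the GP equation $-i\partial_t\psi=\nabla^2\psi+2(1-|\psi|^2)\psi$ at wave number $\kappa$. For $\sigma>0$, all growing modes are given by
$$\sigma\lambda=\Gamma\big(\sqrt{k^2+\lambda^2}\big).\tag{10}$$
There is exactly one for each $0<k<1$, and none for $k\ge1$. For $\sigma=0$ we have $u=0$ and $\lambda=\sqrt{1-k^2}$, which recovers the absence of bending found in Ref. [2].

We prove that $\Gamma$ has a single critical point, a maximum $\Gamma_*$ at $\kappa_*$, and that
$$0.67<\kappa_*<0.71,\qquad 0.73<\sigma_s\equiv\Gamma_*/\kappa_*<0.78 .\tag{11}$$
For all $\sigma\le\sigma_s$ the fastest mode has $k=0$ and leaves the soliton straight. For $\sigma>\sigma_s$ the fastest mode has
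$$\boxed{\ k_{\max}=\kappa_*\sqrt{1-\sigma_s^2/\sigma^2},\qquad\lambda_{\max}=\Gamma_*/\sigma\ }\tag{12}$$
Its profile is exactly that of the fastest GP mode, with $\|u\|=\|w\|$. The mixing parameter $\|u\|^2/(\|u\|^2+\|w\|^2)$ of Ref. [3] is thus locked at $1/2$ above the transition, and is smaller below it. The regimes are summarized in the table.

| Range | Uniform mode | Fastest mode |
|---|---|---|
| $\sigma=0$ | grows | $k=0$; no growing mode bends |
| $0<\sigma\le\sigma_s$ | grows | $k=0$ |
| $\sigma_s<\sigma<2/\sqrt3$ | grows | snaking, Eq. (12) |
| $\sigma>2/\sqrt3$ | stable | snaking, Eq. (12) |

In conclusion, we have shown that the two signatures of particle-hole symmetry proposed in Ref. [2] respond very differently to symmetry breaking. The decay of large dipoles is prevented by an arbitrarily small $\sigma$, whereas a straight soliton decay remains the fastest channel up to $\sigma_s\approx0.75$. Equation (12) turns a measured snaking wavelength into a value of $\sigma$. Our results concern Eq. (1), without dissipation or the density-dependent coefficients of Ref. [3], and the snaking results concern the linear stage of the decay. We have not proved that a dipole violating Eq. (8) annihilates.

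---

# Supplemental Material

## I. Conservation laws and energy bound

We work on the line or in the plane. For smooth fields with $|\psi|\to1$ at infinity, the impulse is
$$P(\psi)=\int\big[\mathrm{Im}(\bar\psi\,\partial_x\psi)-\partial_x\Theta\big],$$
where $\Theta$ is any smooth function that equals the phase of $\psi$ at large distances. It extends to all fields of finite energy [20,21]. On the line it is defined modulo $2\pi$, and we follow a continuous branch in time. It is invariant under stretching of $x$, and for $\eta\in H^1$
$$P(\psi+\eta)-P(\psi)=-2\langle i\partial_x\psi,\eta\rangle-\langle i\partial_x\eta,\eta\rangle .$$

We consider solutions that differ from a smooth bounded field of finite energy by a function in $H^1$, and have $\partial_t\psi\in L^2$. The nonlinearity is locally Lipschitz from $H^1$ to $L^2$, so the standard theory of semilinear wave equations applies. Pairing Eq. (2) with $\partial_t\psi$ shows that $\mathcal E$ is conserved, and hence solutions are global. Pairing it with $\partial_x\psi$ gives
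$$\frac{d}{dt}\langle\partial_t\psi,\partial_x\psi\rangle=\sigma\langle i\partial_t\psi,\partial_x\psi\rangle=\frac\sigma2\frac{dP}{dt},$$
so $\Pi$ is conserved.

We write $\mathcal E=T_t+T_x+W$, with $T_t=\|\partial_t\psi\|^2$ and $T_x=\|\partial_x\psi\|^2$. Stretching $x$ by a factor $a$ changes $E$ to $T_x/a+aW$ at fixed $P$. Minimizing over $a$ gives $4T_xW\ge E_{\min}(P)^2$. Now
$$\begin{aligned}\mathcal E^2-E_{\min}(P)^2-(\Pi-\sigma P)^2={}&(T_x-T_t-W)^2+\big[4T_xW-E_{\min}(P)^2\big]\\&+4\big[T_tT_x-\langle\partial_t\psi,\partial_x\psi\rangle^2\big].\end{aligned}\tag{S1}$$
All three terms on the right are nonnegative, which proves Eq. (4).

## II. Gross-Pitaevskii traveling waves

With $X=\gamma(x-vt)$, Eq. (2) becomes
$$\partial_t^2\psi+G\partial_t\psi-\nabla^2\psi+ic\,\partial_X\psi-2(1-|\psi|^2)\psi=0,\qquad G=-2\gamma v\partial_X-i\sigma ,\tag{S2}$$
where $\nabla=(\partial_X,\partial_y)$ and $G$ is antisymmetric. The static solutions are the GP traveling waves $U=U_c$. Their Hessian is the symmetric operator
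$$H\eta=-\nabla^2\eta+ic\,\partial_X\eta-2(1-|U|^2)\eta+4U\,\mathrm{Re}(\bar U\eta).$$
We use two properties.

**(a)** $U_c$ minimizes $E$ at fixed $P$. Near $P(c)$ the function $E_{\min}$ is $C^2$, with $E_{\min}'=c$, and $P'(c)<0$. Any sequence $V_n$ with $P(V_n)\to P(c)$ and $E(V_n)\to E(c)$ has a subsequence such that, after translations and phase shifts,
$$\|\nabla(V_n-U)\|+\big\||V_n|-|U|\big\|\to0 .\tag{S3}$$

**(b)** $H$ has exactly one negative eigenvalue $-e$, which is simple. Its normalized eigenfunction $\chi$ decays exponentially, and $H\ge0$ on $\chi^\perp$. The $L^2$ kernel of $H$ is spanned by the spatial derivatives of $U$.

Minimality under stretching implies $E(c)=2\|\partial_XU\|^2$.

### A. Solitons

For $|c|<2$, let $\beta=c/2$, $\nu=\sqrt{1-\beta^2}$ and $a(X)=\nu\tanh\nu X$. Then
$$U_c=a+i\beta,\qquad E(c)=\tfrac83\nu^3,\qquad P(c)=2\arccos\beta-2\beta\nu,\qquad P'(c)=-2\nu .$$
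Property (a) is proved in Ref. [22], Theorems 2 and 3, for $c\ne0$, and in Ref. [21] for $c=0$.

For (b), integration by parts gives, with $\eta=u+iw$,
$$\langle\eta,H\eta\rangle=\|u'+2au+2\beta w\|^2+\langle w,(-\partial_X^2-2\nu^2\,\mathrm{sech}^2\nu X)w\rangle .$$
The last operator has one negative eigenvalue and no $L^2$ kernel. The operator $\partial_X+2a$ maps $H^1$ onto $L^2$ and has kernel spanned by $a'$. Hence $H$ has exactly one negative direction. If $H\eta=0$, the equation for $u$ forces $u'+2au+2\beta w=0$. The equation for $w$ then gives $w=0$, so $\eta\propto a'$.

Equation (6) becomes $S=\frac{2\nu}3(4-3\sigma^2-4c^2)$. With $c^2=\sigma^2v^2/(1-v^2)$, the condition $S<0$ is Eq. (9).

### B. Dipoles

For $0<c<c_0$, with $c_0$ small, there is a $C^1$ branch $U_c$ that is even in $y$ and has exactly two zeros, a distance $d$ apart. Property (a) follows from the compactness theorem of Ref. [20] and the uniqueness theorem of Ref. [23]. Property (b) is proved in Sec. 1.2 of Ref. [24]. Converted to our units, Refs. [23,24] give, up to factors $1+o(1)$ as $c\to0$,
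$$d\simeq\frac2c,\qquad P\simeq2\pi d,\qquad P'(c)\simeq-\frac{4\pi}{c^2},\qquad E\simeq4\pi\ln d,\qquad E_{\min}'(p)\simeq\frac{4\pi}p .\tag{S4}$$
Moreover, $\partial_cU\in L^3\cap L^\infty$ [24] and $\nabla U=O(r^{-2})$ [25]. Local elliptic regularity then gives $\nabla^2U=O(r^{-2})$, and likewise for the other second derivatives.

## III. Stability of traveling defects

We measure the distance of a solution from the defect (5) by $\|\partial_t\psi+v\partial_x\psi\|$ plus the left side of Eq. (S3) for $V(X,y)=\psi(X/\gamma,y)$, minimized over translations and phase shifts. The defect is *stable* if this distance is uniformly small in time whenever the initial perturbation is small enough in $H^1\times L^2$. Otherwise it is *unstable*.

### A. Nonlinear stability for $S<0$

We combine Eq. (S1) with the compactness method of Ref. [26]. The defect has $\mathcal E_*=\gamma E(c)$ and $\Pi_*-\sigma P(c)=\gamma vE(c)$. Let $F(p)=E_{\min}(p)^2+(\Pi_*-\sigma p)^2$. At $p=P(c)$,
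$$F=\mathcal E_*^2,\qquad \tfrac12F'=(c-\sigma\gamma v)E(c)=0,\qquad\tfrac12F''=c^2+\frac{E(c)}{P'(c)}+\sigma^2=\frac S{P'(c)}>0 .$$

Take solutions $\psi_n$ whose initial data converge to those of the defect, and arbitrary times $t_n$. The impulse is continuous in time, and $F$ has a strict local minimum. Equation (4) therefore forces $P(\psi_n(t_n))\to P(c)$.

The left side of Eq. (S1) then tends to zero, and so does each term on the right. With $E=E(c)$, this yields
$$T_x\to\frac{\gamma E}2,\qquad W\to\frac E{2\gamma},\qquad T_t\to\frac{\gamma v^2E}2,\qquad\langle\partial_t\psi_n,\partial_x\psi_n\rangle\to-\frac{\gamma vE}2 .$$
Hence $\|\partial_t\psi_n+v\partial_x\psi_n\|\to0$ and $E(V_n)=T_x/\gamma+\gamma W\to E$. By (a), the distance tends to zero along a subsequence. Since the sequences were arbitrary, the defect is stable.

### B. Growing modes

The linearization of Eq. (S2) is $\partial_t^2\eta+G\partial_t\eta+H\eta=0$. It conserves $\mathcal Q=\|\partial_t\eta\|^2+\langle\eta,H\eta\rangle$.

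*There is at most one growing mode.* On the real span of any growing modes, including generalized ones, solutions vanish as $t\to-\infty$. Thus $\mathcal Q=0$ there. If this span had dimension two or more, it would contain a nonzero element with $\eta\perp\chi$. For that element $\mathcal Q=0$ implies $\partial_t\eta=0$ and $H\eta=0$. It would be stationary, which is impossible. A growing mode is therefore unique and has real $\lambda$. The same argument applies with $H$ replaced by $H+k^2$.

*The inertial mass.* Let $Z=\partial_XU$, $Y_1=XZ$ and $Y_2=\partial_cU$. Differentiating the static equation gives
$$HZ=0,\qquad HY_1=-2\partial_XZ+icZ,\qquad HY_2=-iZ .$$
Hence $Y=\gamma vY_1+\sigma\gamma^2Y_2$ solves $HY=GZ$.

These functions need not be square integrable, so we use cutoffs $\zeta_n=\zeta(r/n)$. For $\eta=\langle\chi,\eta\rangle\chi+\eta_\perp$ we define the seminorm $N(\eta)^2=\langle\chi,\eta\rangle^2+\langle\eta_\perp,H\eta_\perp\rangle$. For any real, smooth, compactly supported $\zeta$,
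$$\langle\zeta Y,H(\zeta Y)\rangle=\langle\zeta^2Y,HY\rangle+\|Y\nabla\zeta\|^2 .$$
By Sec. II, $\bar Y\,HY$ is integrable and $\|Y\nabla\zeta_n\|\to0$. On the line this holds because $Y$ is bounded and $HY$ decays exponentially. In the plane it holds because $Y\in L^3$ and $HY\in L^{3/2}$.

It follows that $\zeta_nY$ is a Cauchy sequence for $N$, and the same is true for $Y_1$ and $Y_2$. The symmetric form of $H$ thus extends to these functions, and for all $\eta\in H^1$
$$|\langle\zeta_nY,H\eta\rangle-\langle GZ,\eta\rangle|\le\epsilon_nN(\eta),\qquad\epsilon_n\to0 .\tag{S5}$$
We have $\langle Y_1,HY_1\rangle=\|Z\|^2$, $\langle Y_1,HY_2\rangle=0$ and $\langle Y_2,HY_2\rangle=P'(c)/2$. Using $\sigma^2\gamma^2=\sigma^2+c^2$, we obtain
$$\mathcal M\equiv\|Z\|^2+\langle Y,HY\rangle=\tfrac12\gamma^2S .$$
In the plane $\chi$ is even in $y$, because the form is negative on the even function $Y_2$.

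*There is no growing mode for $S\le0$.* Suppose that $(H+\lambda^2+\lambda G)f=0$ with $\lambda>0$ and $f\ne0$. Pairing with $f$ and with $Z$ gives
$$\langle f,Hf\rangle=-\lambda^2\|f\|^2,\qquad\langle Y,Hf\rangle=\langle GZ,f\rangle=\lambda\langle Z,f\rangle .$$
Since $\mathcal M\le0$, we have $\langle Y,HY\rangle\le-\|Z\|^2<0$. A form with one negative direction obeys the reversed Cauchy-Schwarz inequality, so
$$\lambda^2\langle Z,f\rangle^2\ge\langle Y,HY\rangle\langle f,Hf\rangle\ge\lambda^2\|Z\|^2\|f\|^2 .$$
This forces $f\propto Z$, which contradicts $\langle f,Hf\rangle<0$.

*There is a growing mode for $S>0$.* We use a continuation in $\lambda$, in the spirit of Ref. [27]. For real $\lambda\ne0$, the form of $H+\lambda^2+\lambda G$ is coercive on $H^1\cap\chi^\perp$. By the Lax-Milgram lemma there is a unique $f_\lambda=\chi+\eta_\lambda$, with $\eta_\lambda\perp\chi$, such that
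$$(H+\lambda^2+\lambda G)f_\lambda=D(\lambda)\chi .\tag{S6}$$
The function $D$ is continuous, and $f_\lambda$ is even in $y$. Pairing with $f_{-\lambda}$ shows that $D(-\lambda)=D(\lambda)$. Pairing with $\eta_\lambda$ and with $\chi$ gives
$$\langle\eta_\lambda,(H+\lambda^2)\eta_\lambda\rangle=-\lambda\langle G\chi,\eta_\lambda\rangle,\qquad D=-e+\lambda^2-\lambda\langle G\chi,\eta_\lambda\rangle .$$
Thus $D>0$ for $\lambda^2>e$. Also, $\|\lambda\eta_\lambda\|$, $N(f_\lambda)$ and $D$ stay bounded as $\lambda\to0$.

Along a sequence $\lambda\to0^+$ we therefore have $D\to D_0$, and $\lambda f_\lambda$ converges weakly in $L^2$. Multiplying Eq. (S6) by $\lambda$ shows that the limit lies in the kernel of $H$. By parity it equals $\alpha Z$ for some $\alpha$. With $b=\langle GZ,\chi\rangle$ we obtain
$$D_0=-e+\alpha b .$$

Pairing Eq. (S6) with $Z$ gives $\langle GZ,f_\lambda\rangle=\langle Z,\lambda f_\lambda\rangle\to\alpha\|Z\|^2$. Next, we pair it with $\zeta_nY$, let $\lambda\to0$, and then let $n\to\infty$. Equation (S5) gives $\langle\zeta_nY,\chi\rangle\to-b/e$, and we find
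$$\alpha\mathcal M=-D_0b/e .$$
Eliminating $\alpha$ yields
$$D_0=-\frac{e\mathcal M}{\mathcal M+b^2/e}<0 .$$
Hence $D$ vanishes at some $\lambda>0$. This gives a growing mode, and a decaying one at $-\lambda$.

### C. Nonlinear instability for $S>0$

Let $\xi_\pm=(f_{\pm\lambda},\pm\lambda f_{\pm\lambda})$ be these two modes. The form $\mathcal Q$ vanishes on each of them. By the first argument of Sec. III B it cannot vanish on their whole span, so it has signature $(1,1)$ there.

The $\mathcal Q$-orthogonal complement of this span is invariant. Since $\mathcal Q$ has only one negative square, the Cauchy-Schwarz inequality gives $\mathcal Q\ge\mathrm{const}\,\|\partial_t\eta\|^2$ on the complement, with a positive constant. Solutions there grow at most linearly in $H^1\times L^2$. The full linear propagator is therefore bounded by $Ce^{\lambda t}$.

For small $\eta$, the nonlinear remainder in Eq. (S2) is $O(\|\eta\|_{H^1}^2)$ in $L^2$. By Duhamel's formula, the perturbation with initial value $\epsilon\xi_+$ equals $\epsilon e^{\lambda t}\xi_++O(\epsilon^2e^{2\lambda t})$ as long as $\epsilon e^{\lambda t}$ is below a fixed small number. Hence $\|\partial_t\eta\|$ reaches a value independent of $\epsilon$. This norm is proportional to $\|\partial_t\psi+v\partial_x\psi\|$, so the defect is unstable.

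## IV. Vortex dipoles

### A. Critical size

By Eq. (S4), the condition $S>0$ is equivalent to
$$\sigma^2<\frac{E(c)}{|P'(c)|}-c^2=\frac{4\ln d}{d^2}\,[1+o(1)],$$
where the error depends only on $d$. This gives the precise meaning of Eq. (7). Let $d_c=(2/\sigma)\sqrt{\ln(1/\sigma)}$. For every $\delta>0$ there are $d_0$ and $\sigma_0$ such that, for $0<\sigma<\sigma_0$, dipoles with $d>(1+\delta)d_c$ are stable and dipoles with $d_0<d<(1-\delta)d_c$ are unstable.

### B. Release from rest

Let $p_0=P(c)$. The initial state has $\mathcal E=E_{\min}(p_0)$ and $\Pi=\sigma p_0$. If the impulse reached $\varrho p_0$ for a fixed $0<\varrho<1$, Eq. (4) would require
$$\sigma^2p_0^2(1-\varrho)^2\le E_{\min}(p_0)^2-E_{\min}(\varrho p_0)^2=32\pi^2\ln(1/\varrho)\,\ln d\,[1+o(1)] .$$
That is,
$$\sigma^2d^2\le\frac{8\ln(1/\varrho)}{(1-\varrho)^2}\,\ln d\,[1+o(1)] .$$
At $\varrho=0.28$ the prefactor is less than $19.65$, while $4.44^2>19.71$. Under Eq. (8), and for all $d$ above a constant independent of $\sigma$, continuity gives $P(t)>0.28\,p_0$ for all $t$.

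It remains to relate $P$ to vortices, which we do by a Jacobian estimate of the type used in Ref. [28]. The solution is smooth. We write $\psi=\rho e^{i\theta}$ locally, and $\rho\to1$ at infinity. Below, $C$ denotes universal constants.

By the coarea formula there is a regular value $\rho_1\in(\frac12,\frac34)$ whose level set has length at most $CE$. We define the vortex cores $\Omega_j$ as the components of $\{\rho<\rho_1\}$. Each has diameter at most $CE$. Let $n_j$ be the winding of $\psi$ along $\partial\Omega_j$, and $y_j$ the height of any point of $\Omega_j$.

Fix a smooth function $h$ with $h=\rho^2$ for $\rho\le\frac14$ and $h=1$ for $\rho\ge\frac12$, and set $\mathbf j=h(\rho)\nabla\theta$. Since $|\rho^2-h|\le C\rho|1-\rho^2|$, replacing the current $\rho^2\nabla\theta$ by $\mathbf j$ changes $P$ by at most $CE$. The field $\mathbf j-\nabla\Theta$ has compact support, so
$$\int(j_x-\partial_x\Theta)=\int y\,\mathrm{curl}\,\mathbf j .$$
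The curl is supported in the cores and bounded by $C|\nabla\psi|^2$. Its integral over $\Omega_j$ is $2\pi n_j$. Therefore
$$\Big|P-2\pi\sum_jn_jy_j\Big|\le C(E+E^2).$$
We have $E\le\mathcal E=O(\ln d)$ and $p_0\simeq2\pi d$. Thus $\sum_jn_jy_j>d/4$ at all times for large $d$. In particular, cores with nonzero winding are always present.

## V. Snaking spectrum

By Sec. III B, growing modes of the soliton at rest have real $\lambda$. They satisfy
$$(L_++s)u=-\Gamma w,\qquad(L_-+s)w=\Gamma u,\qquad s=k^2+\lambda^2,\quad\Gamma=\sigma\lambda,\tag{S7}$$
with $L_+=-\partial_x^2+4-6\,\mathrm{sech}^2x$ and $L_-=-\partial_x^2-2\,\mathrm{sech}^2x$. This is the GP problem at wave number $\kappa=\sqrt s$, which proves Eq. (10).

We use the known spectra of these operators. The operator $L_-$ has the eigenvalue $-1$, with eigenfunction $\chi=\mathrm{sech}\,x/\sqrt2$, and otherwise spectrum $[0,\infty)$. The operator $L_+$ is nonnegative, with kernel $\varphi=\frac{\sqrt3}2\mathrm{sech}^2x$. The rest of its even spectrum is $[4,\infty)$. The overlap is $\langle\varphi,\chi\rangle^2=3\pi^2/32$.

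For $\sigma=0$, Eq. (S7) gives $u=0$, $w\propto\chi$ and $s=1$. From now on we take $\sigma>0$.

### A. Growth rate

With $R=(L_++s)^{-1}$ and $\Lambda=\Gamma^2$, Eq. (S7) becomes
$$Tw=0,\qquad T=L_-+s+\Lambda R .$$
There is no solution for $s\ge1$. For $0<s<1$ we have $T\ge s$ on $\chi^\perp$. Below $s$, the spectrum of $T$ therefore consists of at most one simple eigenvalue $\tau(s,\Lambda)$. It increases strictly with $\Lambda$, starting from $\tau(s,0)=s-1$.

To bound its zero we use $A=\partial_x+\tanh x$, which satisfies $A^\dagger A=L_-+1$, $AA^\dagger=-\partial_x^2+1$ and $A\varphi=\varphi'/2$. These relations give
$$(1-s)(L_-+s)^{-1}=A^\dagger(-\partial_x^2+s)^{-1}A-1,$$
and hence
$$J\equiv\langle\varphi,(L_-+s)^{-1}\varphi\rangle=-\frac{3+sI(s)}{4(1-s)},\qquad I(s)=\langle\varphi,(-\partial_x^2+s)^{-1}\varphi\rangle .$$
The reversed Cauchy-Schwarz inequality gives $\langle w,(L_-+s)w\rangle\ge-\langle\varphi,w\rangle^2/|J|$. Also $\langle w,Rw\rangle\ge\langle\varphi,w\rangle^2/s$. Thus $T\ge0$ once $\Lambda\ge s/|J|$.

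Consequently $\tau$ has a unique zero $\Lambda(s)$, which is analytic in $s$ and satisfies
$$\frac{\Lambda(s)}s=\max_w\frac{-\langle w,(L_-+s)w\rangle}{\langle w,sRw\rangle},\tag{S8}$$
$$0<\Lambda(s)\le B(s)\,s(1-s),\qquad B(s)=\frac4{3+sI(s)}\le\frac{5s+4}{5s+3}.\tag{S9}$$
The last step is Jensen's inequality, $I\ge1/(s+\|\varphi'\|^2)$, with $\|\varphi'\|^2=4/5$.

In Eq. (S8) the numerator decreases strictly with $s$, while $sR$ increases. Hence $\Lambda/s$ is strictly decreasing. By Eq. (S9) it is at most $4/3$ and vanishes as $s\to1$. As $s\to0$, $sR$ tends strongly to the projector on $\varphi$. A wide cutoff of $w=1$ then gives a numerator close to $4$ and a denominator close to $3$. Thus $\Lambda/s\to4/3$, which is the long-wave limit of Ref. [11].

### B. Uniqueness of the maximum

We normalize $\|w\|=1$ and write $\langle\cdot\rangle$ for expectation values in $w$. Since $u=-\Gamma Rw$, first-order perturbation theory gives
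$$\partial_s\tau=1-\Lambda\langle R^2\rangle=1-\|u\|^2,\qquad\Lambda'(s)=\frac{\|u\|^2-1}{\langle R\rangle}.\tag{S10}$$
We now consider any critical point of $\Lambda$, so that $\|u\|=1$.

First, we locate it. Let $a=\langle\chi,w\rangle$. By Eq. (S7),
$$s-a^2\le\langle w,(L_-+s)w\rangle=-\langle u,(L_++s)u\rangle\le-s .$$
Thus $2s\le a^2\le1$. In particular $a\ne0$, so the simple eigenfunction $w$ is even, and so is $u$. Projecting Eq. (S7) on $\chi$ gives $(1-s)^2a^2=\Lambda\langle\chi,u\rangle^2$. Together with Eq. (S9), this yields
$$2(1-s)\le B(s)\langle\chi,u\rangle^2 .\tag{S11}$$
Inserting $\langle\chi,u\rangle^2\le1$ and the last bound of Eq. (S9), we find $(5s-2)(2s+1)\ge0$. Every critical point therefore has
$$\tfrac25\le s\le\tfrac12,\qquad\frac\Lambda{s^2}\le B(s)\frac{1-s}s\le\frac65\cdot\frac32=\frac95 .\tag{S12}$$

Second, we determine its curvature. The vector $(\partial_sT)w=w-\Lambda R^2w$ is orthogonal to $w$ and has squared norm $\Lambda^2\langle R^4\rangle-1$. On $w^\perp$ we have $T\ge s$. Let $z=\Lambda\langle R^3\rangle$. From $R\le1/s$ we get $z\le1/s$ and $\Lambda^2\langle R^4\rangle\le\Lambda z/s$. Second-order perturbation theory then gives
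$$\tfrac12\partial_s^2\tau\ge z-\frac{\Lambda^2\langle R^4\rangle-1}s\ge\frac1s+z\Big(1-\frac\Lambda{s^2}\Big)\ge\frac1s-\frac45z>0 .$$
Hence $\Lambda''=-\partial_s^2\tau/\langle R\rangle<0$ at every critical point. Since $\Lambda$ is positive and vanishes at both ends of $(0,1)$, it has exactly one critical point $s_*=\kappa_*^2$, and this is its maximum.

### C. Snaking transition

By Eq. (S7), the growing modes lie on the curve
$$k^2=s\Big(1-\frac{\Lambda(s)}{\sigma^2s}\Big),\qquad\lambda=\frac{\sqrt{\Lambda(s)}}\sigma .$$
For $\sigma^2<4/3$, let $s_0$ solve $\Lambda(s_0)/s_0=\sigma^2$. Otherwise let $s_0=0$. As $s$ runs from $s_0$ to $1$, $k$ increases strictly from $0$ to $1$. This gives one growing mode for each $0<k<1$, and one at $k=0$ exactly when $\sigma^2<4/3$.

Since $\Lambda/s$ decreases, $s_0\ge s_*$ holds exactly when $\sigma^2\le\Lambda(s_*)/s_*=\sigma_s^2$. In that case $\lambda$ decreases strictly with $k$. For $\sigma<\sigma_s$, Eq. (S10) also gives $\|u\|<\|w\|$ for every growing mode.

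For $\sigma>\sigma_s$ the curve contains $s_*$ in its interior. The unique maximum of $\lambda$ is attained there, which gives Eq. (12) and $\|u\|=\|w\|$.

### D. Bounds on the threshold

For the lower bound we take $w=\chi$ in Eq. (S8) at $s=1/2$. With $o=3\pi^2/32$,
$$\sigma_s^2\ge2\Lambda(\tfrac12)\ge\Big[2o+\tfrac29(1-o)\Big]^{-1}>0.535>0.73^2 .$$

For the upper bound we use $I(s)\ge\langle\varphi,f\rangle^2/(\|f'\|^2+s\|f\|^2)$ with $f=\mathrm{sech}^{1/2}x$. We have $\|f\|^2=\pi$, $\|f'\|^2=\pi/8$ and $\int\mathrm{sech}^{5/2}x\,dx=1.74803\ldots$, which is the Euler beta function at $(\frac54,\frac12)$. This gives $I(2/5)>1.3894>25/18$.

Since $sI(s)$ increases, $B(s_*)<9/8$. Equations (S9) and (S11) then give $\Lambda(s_*)<9/32$ and $s_*>7/16$.

Let $u_\perp$ be the part of $u$ orthogonal to $\varphi$ at $s_*$. From $\|(L_++s)u\|^2=\Lambda$ and $\|u\|=1$ we get
$$\|u_\perp\|^2\le\frac{\Lambda-s_*^2}{16+8s_*}<0.068^2 .$$
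Thus $u$ is almost a pure displacement of the soliton. It follows that
$$|\langle\chi,u\rangle|\le\sqrt{o\,(1-0.068^2)}+0.068\sqrt{1-o}<\sqrt{0.958}.$$
Equation (S11) now gives $1-s_*<0.539$. Therefore $0.461<\kappa_*^2\le1/2$ and
$$\sigma_s^2\le B(s_*)(1-s_*)<0.607<0.78^2 .$$
This proves Eq. (11).
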